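\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal O_K}
\newcommand{\N}{\mathfrak N}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
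\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\Res}{Res}

\title[Integral points on a del Pezzo surface]{Integral Points on a Quartic del Pezzo Surface over Arbitrary Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count integral points of bounded log-anticanonical height on the split quartic del Pezzo surface with an $\mathbf A_3$ singularity and five lines, over every number field. With the singularity as boundary, we prove the predicted asymptotic formula with a full polynomial main term and a power saving. For an admissible line through the singularity, we prove the predicted formula and show that a power saving holds if and only if the unit group is finite. For the remaining admissible boundary, we establish the predicted order of magnitude.
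\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The conjectures of Manin and Peyre \cite{FMT,Pey} describe the number of rational points of bounded height on a Fano variety. Their counterpart for integral points was developed by Chambert-Loir and Tschinkel \cite{CLT10}, Wilsch \cite{Wil} and Santens \cite{San}. Harmonic analysis has confirmed it for partial equivariant compactifications of vector groups \cite{CLT12} and for toric varieties \cite{San}.

Del Pezzo surfaces without such a group action have been approached through universal torsors. Derenthal and Wilsch \cite{DW} treated a quartic surface of type $\mathbf A_3+\mathbf A_1$ over $\QQ$. Ortmann \cite{Ort} treated one of type $\mathbf A_3$ over $\QQ$ and imaginary quadratic fields, for two of its three types of admissible boundary. Over arbitrary number fields, there are asymptotic formulas by Bernert and Derenthal \cite{BD} for the split smooth quintic surface, and by Bernert, Derenthal, Ortmann and Wilsch \cite{BDOW} for one boundary on the $\mathbf A_3+\mathbf A_1$ surface. The savings in these results are at most logarithmic.

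We return to the $\mathbf A_3$ surface, for which \cite[Theorem 1.1]{Ort} is the best result known to us. We remove its restriction on the field, decide exactly when its error term can be replaced by a power saving, and determine the order of growth for the third boundary.

\subsection{The counting problem}
Let $K$ be a number field of degree $n$ with $r_1$ real and $r_2$ complex places. Put $r=r_1+r_2$, so that $q=r-1$ is the unit rank. Let $\rho_K$ be the residue of $\zeta_K$ at $1$, and let
\[\kappa=2^{r_1}(2\pi)^{r_2}|\Delta_K|^{-1/2}.\]
The equations
\[x_0x_1-x_2x_3=x_0x_3+x_1x_3+x_2x_4=0\]
define a surface $S\subset\mathbb P^4_K$ and a model $\mathcal S$ over $\OK$. The complement of its lines is $V=S\setminus\{x_0x_3=0\}$. A boundary is \emph{admissible} if the log-anticanonical bundle on the minimal desingularisation is big and nef. Up to exchanging $x_0$ and $x_1$, the admissible boundaries are
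\[Q=(0:0:0:0:1),\qquad L_2=\{x_0=x_2=x_3=0\},\qquad L_3=\{x_0=x_3=x_4=0\};\]
see \cite[Theorem 10]{DW} and \cite[Remark 2.1]{Ort}. Let $\mathcal U_1,\mathcal U_2,\mathcal U_3$ be the complements of their closures in $\mathcal S$. If $H$ is the Weil height relative to $K$, the log-anticanonical heights of \cite{Ort} are
\[H_1=H(x_0:x_1:x_2:x_3),\qquad H_2=H(x_0:x_2:x_3),\qquad H_3=H(x_0:x_3:x_4).\]
We study
\[N_i(B)=\#\{\mathbf x\in\mathcal U_i(\OK)\cap V(K): H_i(\mathbf x)\le B\}.\]
Put $m_1=3$, $m_2=2$, $b_i=m_i+2r$, and
\[\Theta_i=\prod_\fp\Bigl(1-\frac1{\N\fp}\Bigr)^{m_i}\Bigl(1+\frac{m_i}{\N\fp}\Bigr),\qquad
J_1=\frac12-\frac1{3\cdot2^r},\qquad J_2=\sum_{k=0}^r\binom{r+k}{k}2^{k-r-1}-\frac13 .\]

\begin{theorem}\label{thm:main}
There are $\delta>0$, depending only on $n$, and real polynomials $P_1,P_2$ of degrees $2q+4$ and $2q+3$ such that, as $B\to\infty$,
\begin{align*}
N_1(B)&=BP_1(\log B)+O(B^{1-\delta}),\\
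N_2(B)&=BP_2(\log B)+\begin{cases}O(B^{1-\delta})&\text{if }q=0,\\ O_\eps(B(\log B)^{2q-2+\eps})&\text{if }q\ge1.\end{cases}
\end{align*}
The leading coefficient of $P_i$ is $\kappa^2\rho_K^{m_i}\Theta_iJ_i/(b_i-1)!$.
\end{theorem}

For imaginary quadratic $K$, the leading terms are those of \cite[Theorem 1.1]{Ort}, where the relative error is $O(\log\log B/\log B)$. The case distinction for $N_2$ cannot be avoided.

\begin{theorem}\label{thm:omega}
If $q\ge1$, then $\limsup_{B\to\infty}|N_2(B)-M(B)|/B\ge\kappa/2$ for every continuous function $M$.
\end{theorem}

In particular, for unit rank one the error term in Theorem \ref{thm:main} is optimal up to the factor $(\log B)^\eps$. The count for $L_3$ was left open in \cite[Remark 2.1]{Ort}.

\begin{theorem}\label{thm:third}
For every number field $K$ and all large $B$, we have $N_3(B)\asymp B(\log B)^{q+5}$.
\end{theorem}

We do not obtain an asymptotic formula for $N_3$; see Remark \ref{rem:open}.

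\subsection{The expected asymptotic formula}
Let $\widetilde S\to S$ be the minimal desingularisation, with negative curves $E_1,\dots,E_8$ numbered as in \cite[\S2]{Ort}. Above the three boundaries lie
\[D_1=E_1+E_2+E_3,\qquad D_2=E_4+E_1+E_2+E_3,\qquad D_3=E_7,\]
each a chain in the order written. For $\widetilde U_i=\widetilde S\setminus D_i$, the rank of $\Pic\widetilde U_i$ is $m_i$, where $m_3=5$. The prediction of \cite{Wil,San}, in the form given in \cite[\S1.2]{BDOW}, is
\begin{equation}\label{eq:expected}
N_i(B)\sim c_{i,\mathrm{fin}}c_{i,\infty}B(\log B)^{b_i-1},
\end{equation}
with $b_1,b_2$ as above, $b_3=5+r$, and
\[c_{i,\mathrm{fin}}=\rho_K^{m_i}\prod_\fp\Bigl(1-\frac1{\N\fp}\Bigr)^{m_i}\tau_{i,\fp},\qquad
c_{i,\infty}=\frac1{|\Delta_K|}\sum_{\mathbf A}\alpha_{i,\mathbf A}\prod_{v\mid\infty}\tau_{i,A_v}.\]
Here $\mathbf A=(A_v)_{v\mid\infty}$ runs over tuples of maximal faces of the Clemens complex of $D_i$, the $\tau$ are Tamagawa volumes, and $\alpha_{i,\mathbf A}$ is an effective cone constant. We check in Section \ref{sec:constant} that Theorem \ref{thm:main} proves \eqref{eq:expected} for $i=1,2$. Theorem \ref{thm:third} confirms the exponent for $i=3$.

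\subsection{Strategy of the paper}
The open set $V$ is a torus, and Section \ref{sec:param} describes the integral points in its coordinates. For $i=1,2$, the problem differs from a toric one by a congruence modulo an ideal $\ff$, which varies with the point.

In Section \ref{sec:sum}, we compare the height zeta function with the one obtained by averaging this congruence. Additive Poisson summation shows that, after a diagonal term is removed, the difference decays with $\N\ff$ to the right of $\Re s=1$. Multiplicative Poisson summation, as used for toric varieties in \cite{BT,San}, continues it to the left with polynomial growth in $\N\ff$. The Phragm\'en--Lindel\"of principle combines these two bounds.

In Section \ref{sec:constant}, the cones attached to the faces $\mathbf A$ are fitted together, following the idea of \cite{Ort,BDOW}. Section \ref{sec:third} proves Theorem \ref{thm:third}. The upper bound combines Hooley's Fourier analysis of divisors \cite{Hoo,HT} with the method of Erd\H os and Shiu \cite{Erd,Shi}.

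\subsection{Notation}
Implied constants may depend on $K$ and $\eps>0$. Ideals are nonzero and integral unless called fractional. We write $\N$ for the norm, $\fd$ for the different, and $\phi,\mu,\tau$ for the Euler, M\"obius and divisor functions on ideals. Absolute values satisfy the product formula, so $|\cdot|_v$ is the square of the modulus at a complex place. The letter $v$ runs over the archimedean places, and $v_\fp$ is the $\fp$-adic valuation. We put $H(x)=H(1:x)$ and $\jb a=1+|a|$.

The measure on $K_\infty=\prod_vK_v$ gives $\OK$ covolume $1$, and the measure on $K_\fp$ gives $\mathcal O_\fp$ volume $1$. Thus $\Ad/K$ has volume $1$, where $\Ad$ is the ring of adeles. A \emph{box} is a set $\{x\in K_\infty:|x|_v\le X_v\text{ for all }v\}$; its volume is $\kappa\prod_vX_v$. \emph{Cubes} refer to a fixed isomorphism $K_\infty\cong\RR^n$.

\section{Passage to the torus}\label{sec:param}

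The map $(x,y)\mapsto(x:y:1:xy:-xy(x+y))$ identifies $(K^\times)^2$ with $V(K)$. By the formulas for this chart in \cite[\S4]{Ort}, the orders of $(x,y)$ along $E_j$ are
\begin{gather*}
\be_1=(0,-1),\quad\be_2=\be_5=(-1,-1),\quad\be_3=(-1,0),\quad\be_4=(1,-1),\\
\be_6=(-1,1),\quad\be_7=(1,0),\quad\be_8=(0,1).
\end{gather*}
A point lies in $\mathcal U_i(\OK)$ if and only if, at every $\fp$, the least valuation of its five coordinates is attained by a coordinate occurring in $H_i$. In the next two proofs, we write $\alpha=v_\fp(x)$, $\beta=v_\fp(y)$ and $\gamma=v_\fp(x+y)$.

\subsection{Integral points and their heights}
Let $\mathcal A_1$ be the set of triples $\ba=(\fa_4,\fa_5,\fa_6)$ of pairwise coprime ideals, and let $\mathcal A_2$ be the subset with $\fa_4=\OK$. Let $F_\ba$ be the indicator function of the pairs of finite adeles with
\begin{equation}\label{eq:types}
\begin{aligned}
&x,y\in\mathcal O_\fp&&\text{if }\fp\nmid\fa_4\fa_5\fa_6,\\
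&v_\fp(y)=-k,\ v_\fp(x)\ge k&&\text{if }v_\fp(\fa_4)=k>0,\\
&v_\fp(x)=-k,\ v_\fp(x+y)\ge0&&\text{if }v_\fp(\fa_5)=k>0,\\
&v_\fp(x)=-k,\ v_\fp(y)\ge k&&\text{if }v_\fp(\fa_6)=k>0.
\end{aligned}
\end{equation}
Define
\[h_1(x,y)=\prod_v\max(1,|x|_v)\max(1,|y|_v),\qquad h_2(x,y)=\prod_v\max(1,|x|_v,|xy|_v).\]

\begin{prop}\label{prop:param}
Let $i\in\{1,2\}$. A point $(x,y)\in(K^\times)^2$ lies in $\mathcal U_i(\OK)$ if and only if $F_\ba(x,y)=1$ for some $\ba\in\mathcal A_i$. This $\ba$ is unique, and $H_i=\N(\fa_4\fa_5^2\fa_6)h_i(x,y)$.
\end{prop}

\begin{proof}
For $i=1$, the condition at $\fp$ reads $\gamma+\max(0,\alpha)+\max(0,\beta)\ge0$. The four sign patterns of $(\alpha,\beta)$ give the four lines of \eqref{eq:types}, with local heights $1,\N\fp^k,\N\fp^{2k},\N\fp^k$. For $i=2$ we need in addition $\beta\ge\min(0,\alpha,\alpha+\beta)$. This excludes exactly the second line and leaves the local heights unchanged.
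\end{proof}

\begin{prop}\label{prop:param3}
A point $(x,y)\in(K^\times)^2$ lies in $\mathcal U_3(\OK)$ if and only if $\min(v_\fp(x),v_\fp(xy))\le0$ for all $\fp$. Such a point determines ideals $\fa_1,\dots,\fa_6,\fa_8$ with
\begin{gather*}
(x)=\frac{\fa_4}{\fa_2\fa_3\fa_5\fa_6},\qquad (y)=\frac{\fa_6\fa_8}{\fa_1\fa_2\fa_4\fa_5},\qquad
\fa_1\fa_4+\fa_3\fa_6\fa_8=\OK,\qquad(1+y/x)\fa_1\fa_4^2\subset\fa_5,\\
H_3=\N(\fa_1^2\fa_2^2\fa_3\fa_4^2\fa_5)\prod_v\max(1,|y|_v,|y(x+y)|_v).
\end{gather*}
\end{prop}

\begin{proof}
The condition at $\fp$ is $\min(\alpha,\alpha+\beta,\alpha+\beta+\gamma)\le\min(0,\beta)$. It holds if $\alpha\le0$. If $\alpha>0$, it forces $\beta<0$, so $\gamma=\beta$, and it becomes $\alpha+\beta\le0$.

Hence $(\alpha,\beta)$ is uniquely a nonnegative integral combination of two neighbours in the list $\be_8,\be_6,\be_3,\be_2,\be_1,\be_4$. If $\alpha\ne\beta$, let $v_\fp(\fa_j)$ be the coefficient of $\be_j$, and let $v_\fp(\fa_5)=0$. If $\alpha=\beta=-k$, put
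\[v_\fp(\fa_5)=\min(k,v_\fp(1+y/x)),\qquad v_\fp(\fa_2)=k-v_\fp(\fa_5).\]
The four relations follow.

The local factor of $H_3=H(1:y:y(x+y))$ is $\N\fp$ to the power $\max(0,-\beta,-\beta-\gamma)$. For $\alpha=\beta=-k$, this exponent is $2k-v_\fp(\fa_5)$. Otherwise it is $\max(0,-2\beta,-\alpha-\beta)$, which is linear on each of the five cones and takes the values $0,0,1,2,2,2$ on our list.
\end{proof}

\subsection{Lattice points}
We fix representatives $\fr$ of the ideal classes. By the unit theorem, every fractional ideal $\fc$ can be written as $b\fr^{-1}$, where all conjugates of $b$ have modulus $\asymp\N\fc^{1/n}$.

\begin{lemma}\label{lem:lattice}
Let $\fc$ be a fractional ideal. A cube or box of volume $W$ contains
\[W/\N\fc+O\bigl(1+(W/\N\fc)^{1-1/n}\bigr)\]
points of any coset of $\fc$. A box of volume $W$ contains $O(W/\N\fc)$ nonzero elements of $\fc$. For all $X_v>0$,
\begin{equation}\label{eq:weighted}
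\sum_{0\ne\xi\in\fc}\prod_v(1+X_v|\xi|_v)^{-2}\ll\Bigl(\N\fc\prod_vX_v\Bigr)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The lattice $\fc$ has a fundamental domain of diameter $O(\N\fc^{1/n})$. After multiplication by a unit, a box is a convex set of diameter $O(W^{1/n})$. This gives the first claim. A box containing a nonzero element of $\fc$ has $W\gg\N\fc$, which gives the second. The third follows from the second by dyadic decomposition at each place.
\end{proof}

\section{Summations}\label{sec:sum}

Fix $i\in\{1,2\}$ and write $h=h_i$. Put $\ell=6n$ and $\eta=1/(200n)$. Throughout, $\sigma=\Re s\in[\frac12,2]$, and $C$ denotes exponents depending only on $n$. For a triple $\ba$ we write $\fb=\fa_4\fa_6$.

Define $F^\flat_\ba$ like $F_\ba$, except that for $v_\fp(\fa_5)=k>0$ the local factor is $\phi(\fp^k)^{-1}$ times the indicator function of $v_\fp(x)=v_\fp(y)=-k$. This is the average of the original factor under $(\mathcal O_\fp^\times)^2$. Set
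\[\Sigma_\ba(g)=\sum_{x,y\in K^\times}F_\ba(x,y)g(x,y),\qquad
Z_\ff(s)=\sum_{\ba\in\mathcal A_i,\ \fa_5=\ff}\frac{\Sigma_\ba(h^{-s})}{\N(\fb\ff^2)^s},\qquad Z=\sum_\ff Z_\ff,\]
and define $\Sigma_\ba^\flat,Z_\ff^\flat,Z^\flat$ in the same way from $F_\ba^\flat$. By Proposition \ref{prop:param}, $Z$ is the height zeta function attached to $N_i$.

We call a function \emph{tame} if, after multiplication by a power of $s-1$, it continues holomorphically to a strip $|\sigma-1|\le\delta$ and is $O(|s|^C)$ there, with $\delta>0$ depending only on $n$.

\subsection{The additive summation}
We view functions on $\RR^{2r}$ as functions of $(x,y)$ through $(\log|x|_v,\log|y|_v)_v$. For $\bk=(\log X_v,\log Y_v)_v\in\ZZ^{2r}$, let $X=\prod X_v$ and $Y=\prod Y_v$, and let $\|\bk\|$ be the sum of the absolute values of the coordinates. Since $\min(a,b)-\max(0,a+b)=-\max(|a|,|b|)$, we have
\begin{equation}\label{eq:hk}
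\max(1,XY)\le h(\bk)\le e^{\|\bk\|},\qquad\prod_v\min(X_v,Y_v)\le h(\bk)e^{-\|\bk\|/2}.
\end{equation}
A \emph{test function at $\bk$} is a continuous function supported in $\bk+[-2,2]^{2r}$. Fourier transforms are taken in $(x,y)$, with respect to the standard character of $\Ad/K$. For a smooth test function, integration by parts gives
\begin{equation}\label{eq:decay}
\widehat g(\xi_1,\xi_2)\ll\|g\|_{C^\ell}XY\prod_v(1+X_v|\xi_1|_v)^{-3}(1+Y_v|\xi_2|_v)^{-3}.
\end{equation}
Using a smooth partition of unity by translates of one function, write $h^{-s}=\sum_\bk g_{\bk,s}$, where $g_{\bk,s}$ is supported in $\bk+[-1,1]^{2r}$. The supremum and the Lipschitz constant of $g_{\bk,s}$ are $O(|s|h(\bk)^{-\sigma})$.

\begin{lemma}\label{lem:interp}
Let $\nu$ be a linear form on the test functions at $\bk$, and let $0<\vartheta\le1$. Suppose that $\nu(g)\ll M\|g\|_\infty$ for all $g$, and $\nu(g)\ll M\vartheta^\ell\|g\|_{C^\ell}$ for smooth $g$. Then $\nu(g_{\bk,s})\ll M\vartheta|s|h(\bk)^{-\sigma}$.
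\end{lemma}

\begin{proof}
Mollify $g_{\bk,s}$ at scale $\vartheta$. This changes it uniformly by $O(\vartheta|s|h(\bk)^{-\sigma})$, and the result has $C^\ell$-norm $O(\vartheta^{1-\ell}|s|h(\bk)^{-\sigma})$.
\end{proof}

At a prime $\fp$, let $\one_k(\xi)$ be the indicator function of $v_\fp(\xi\fd)\ge k$, and put $c_k=\N\fp^k\one_k-\N\fp^{k-1}\one_{k-1}$. In the four cases of \eqref{eq:types}, the local factor of $\widehat F_\ba$ is
\begin{equation}\label{eq:localFT}
\one_0(\xi_1)\one_0(\xi_2),\qquad\frac{\one_{-k}(\xi_1)c_k(\xi_2)}{\N\fp^k},\qquad c_k(\xi_1-\xi_2)\one_0(\xi_2),\qquad\frac{c_k(\xi_1)\one_{-k}(\xi_2)}{\N\fp^k}.
\end{equation}
For $\widehat F^\flat_\ba$, the third factor is replaced by $c_k(\xi_1)c_k(\xi_2)/\phi(\fp^k)$. Consequently,
\begin{equation}\label{eq:axes}
\widehat F_\ba=\widehat F^\flat_\ba\ \text{ if }\xi_1\xi_2=0,\qquad
\widehat F_\ba(\xi,\xi)=\frac{\phi(\fa_5)}{\N\fb}c_\fb(\xi),\qquad\text{where } c_\fb(\xi)=\sum_{\fe\mid\fb,\ \xi\fd\subset\fe}\mu(\fb/\fe)\N\fe .
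\end{equation}
To isolate the diagonal frequencies, put
\[\lambda_\fb(g)=\sum_{t}\int_{K_\infty}g(x,t-x)\dd x-\phi(\fb)\int_{K_\infty^2}g,\]
where $t$ runs over the elements of $K$ with denominator ideal $\fb$. For smooth $g$, Poisson summation in $t$ gives $\lambda_\fb(g)=\sum_{\xi\ne0}c_\fb(\xi)\widehat g(\xi,\xi)$. Let
\[Z^\sharp_\ff(s)=\sum_{\ba\in\mathcal A_i,\ \fa_5=\ff}\frac{\phi(\ff)}{\N\ff^{2s}\N\fb^{s+1}}\sum_\bk\lambda_\fb(g_{\bk,s}),\qquad Z^\sharp=\sum_\ff Z_\ff^\sharp .\]

\begin{lemma}\label{lem:diag}
We have
\begin{equation}\label{eq:diag}
\lambda_\fb(g_{\bk,s})\ll|s|h(\bk)^{1-\sigma}\N\fb\,(\N\fb\,e^{\|\bk\|})^{-1/(2\ell)}.
\end{equation}
For $|\sigma-1|\le\eta$, each $Z^\sharp_\ff$ is holomorphic and $O(|s|)$. The function $Z^\sharp$ is tame, with at most a simple pole.
\end{lemma}

\begin{proof}
Let $g$ be a test function at $\bk$. By Lemma \ref{lem:lattice}, $O(1+\N\fb\prod\max(X_v,Y_v))$ values of $t$ contribute to $\lambda_\fb(g)$, each by $O(\|g\|_\infty\prod\min(X_v,Y_v))$. Hence
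\begin{equation}\label{eq:diagtriv}
\lambda_\fb(g)\ll\N\fb\,h(\bk)\|g\|_\infty.
\end{equation}
For smooth $g$, \eqref{eq:decay} and \eqref{eq:weighted} give
\[\lambda_\fb(g)\ll\sum_{\fe\mid\fb}\N\fe\sum_{0\ne\xi\in\fe\fd^{-1}}|\widehat g(\xi,\xi)|\ll\tau(\fb)\|g\|_{C^\ell}\prod_v\min(X_v,Y_v).\]
Now \eqref{eq:hk} and Lemma \ref{lem:interp} yield \eqref{eq:diag}. As $\eta<1/(4\ell)$, the claim on $Z_\ff^\sharp$ follows. For the last claim, sum first over $\ff$ coprime to $\fb$, using
\[\sum_{\ff+\fb=\OK}\frac{\phi(\ff)}{\N\ff^{2s}}=\frac{\zeta_K(2s-1)}{\zeta_K(2s)}\prod_{\fp\mid\fb}\frac{1-\N\fp^{1-2s}}{1-\N\fp^{-2s}}.\]
The product is $O(\N\fb^\eps)$ in the strip, so the remaining sums converge absolutely there.
\end{proof}

\begin{lemma}\label{lem:remainder}
For $1<\sigma\le2$, the series $Z$ and $Z^\flat$ converge absolutely, and for $T\ge1$,
\[R_T(s):=\sum_{T\le\N\ff<2T}\bigl(Z_\ff(s)-Z^\flat_\ff(s)-Z^\sharp_\ff(s)\bigr)\ll_\sigma|s|T^{-1/\ell}.\]
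\end{lemma}

\begin{proof}
Fix $\fa_4,\fa_6,\bk$ and put $\Pi=T\N\fb\,e^{\|\bk\|}$. Summing over $\ff=\fa_5$ coprime to $\fb$ with $T\le\N\ff<2T$, let
\[\nu=\sum_\ff(\N\ff/T)^{-2s}\nu_\ba,\qquad \nu_\ba=\Sigma_\ba-\Sigma_\ba^\flat-\frac{\phi(\ff)}{\N\fb}\lambda_\fb .\]
Then $R_T(s)$ is the sum of $(T^2\N\fb)^{-s}\nu(g_{\bk,s})$ over all $\fa_4,\fa_6,\bk$.

We first bound $\nu$ trivially. On the supports of $F_\ba$ and $F_\ba^\flat$ we have $x\in\fa_4(\ff\fa_6)^{-1}$ and $y\in\fa_6(\ff\fa_4)^{-1}$. By Lemma \ref{lem:lattice}, $\Sigma^\flat_\ba(g)\ll T^{1+\eps}XY\|g\|_\infty$. In $\Sigma_\ba$, each $x$ determines $y$ modulo $\fa_6\fa_4^{-1}$. With $\theta=\N(\fa_6\fa_4^{-1})$, there are thus $O(T(XY+X\theta))$ terms. By symmetry there are also $O(T(XY+Y/\theta))$, hence $O(T(XY+\sqrt{XY}))$. Together with \eqref{eq:hk} and \eqref{eq:diagtriv}, this shows
\begin{equation}\label{eq:nutriv}
\nu(g)\ll T^2h(\bk)\Pi^\eps\|g\|_\infty .
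\end{equation}

For smooth $g$, Poisson summation over $K^2$ and \eqref{eq:axes} give
\[\nu_\ba(g)=\sum_{\xi_1\xi_2\ne0,\ \xi_1\ne\xi_2}\widehat F_\ba(\xi_1,\xi_2)\widehat g(\xi_1,\xi_2)-\sum_{\xi_1\xi_2\ne0}\widehat F^\flat_\ba(\xi_1,\xi_2)\widehat g(\xi_1,\xi_2).\]
Put $\fg=(\xi_1-\xi_2)\fb\fd$ in the first sum and $\fg=\xi_1\fb\fd$ in the second. For every nonzero term, $\fg$ is a nonzero integral ideal, and by \eqref{eq:localFT} the coefficient of $\widehat g$ has modulus at most
\[\sum_{\fe\mid\ff+\fg}\N\fe\ \sum_{\fe_4\mid\fa_4,\ \fe_6\mid\fa_6}\frac{\N(\fe_4\fe_6)}{\N\fb}\,\one\bigl[\xi_1\in\fe_6(\fa_4\fd)^{-1},\ \xi_2\in\fe_4(\fa_6\fd)^{-1}\bigr].\]
Only the first factor depends on $\ff$. Its sum over $\N\ff<2T$ is
\[\ll T\tau(\fg)\ll T\Pi^\eps\prod_v(1+X_v|\xi_1|_v)(1+Y_v|\xi_2|_v).\]
We insert \eqref{eq:decay} and sum over $\xi_1,\xi_2\ne0$ by \eqref{eq:weighted}. This produces the factor $\N\fb/(XY\N(\fe_4\fe_6))$, so each pair $\fe_4,\fe_6$ contributes $O(T\Pi^\eps\|g\|_{C^\ell})$. After renaming $\eps$, we get $\nu(g)\ll T\Pi^\eps\|g\|_{C^\ell}$. By \eqref{eq:nutriv} and Lemma \ref{lem:interp},
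\begin{equation}\label{eq:nuterm}
(T^2\N\fb)^{-s}\nu(g_{\bk,s})\ll|s|\,T^{-1/\ell}\,\N\fb^{-1}\,\Pi^\eps\,(T\N\fb\,h(\bk))^{1-\sigma}.
\end{equation}

Every point occurring in $\Sigma_\ba$ or $\Sigma_\ba^\flat$ has $x\in(\fb\ff)^{-1}$ and $xy\in\ff^{-2}$. Moreover, $\prod\max(1,|x|_v)$ and $\prod\max(1,|xy|_v)$ are at most $h(x,y)$. Therefore
\[\sum_v\bigl|\log|x|_v\bigr|\le\log\bigl(h(x,y)^2\N(\fb\ff)\bigr),\qquad\sum_v\bigl|\log|xy|_v\bigr|\le\log\bigl(h(x,y)^2\N\ff^2\bigr).\]
So these two sums have no terms near $\bk$ unless $e^{\|\bk\|}\ll(T\N\fb\,h(\bk))^6$. For such $\bk$, the last factor of \eqref{eq:nuterm} is $O(\Pi^{-(\sigma-1)/7})$, and the sum over $\fa_4,\fa_6,\bk$ is $O_\sigma(|s|T^{-1/\ell})$. For the other $\bk$, only $\lambda_\fb$ contributes and $e^{\|\bk\|}\ge T^6$, so \eqref{eq:diag} gives the same bound.

The same summation with the trivial bounds for $\Sigma_\ba$ and $\Sigma_\ba^\flat$, extended over dyadic $T$, proves absolute convergence.
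\end{proof}

\subsection{The multiplicative summation}
Let $\mathcal X$ be the group of unitary characters $\chi$ of $\Ad^\times/K^\times$ with $\chi_v=|\cdot|_v^{\ii t_v(\chi)}$ at all archimedean places and $\sum_v[K_v:\RR]t_v(\chi)=0$. Let $\mathcal X_0$ be the subgroup of unramified characters. The map $t=(t_v)_v$ has finite kernel on $\mathcal X_0$, and its image is a lattice in that hyperplane. The characters of conductor dividing $\ff$ form at most $\N\ff$ cosets of $\mathcal X_0$.

We equip $\Ad^\times$ with the measure $\mathrm dx/\prod_v|x|_v$ at infinity and volume $1$ on each $\mathcal O_\fp^\times$. The idele classes of norm one then have volume $\rho_K$, and Poisson summation reads
\begin{equation}\label{eq:poisson}
\sum_{x\in K^\times}f(x)=\frac1{\rho_K}\sum_{\chi\in\mathcal X}\int_{(c)}\int_{\Ad^\times}f(x)\chi(x)|x|^z\dd^\times x\,\frac{\mathrm dz}{2\pi\ii}.
\end{equation}
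This holds if $f$ depends only on the $|x|_v$ at infinity, its periodisation is continuous, and the inner integral and the outer sum and integral converge absolutely.

We apply this in two variables, with $\chi_1|\cdot|^{z+w}$ for $x$ and $\chi_2|\cdot|^z$ for $y$. Put
\[\begin{array}{c|ccccc}
j&4&5&6&7&8\\\hline
s_j&s+w&2s+1-2z-w&s-w&z+w&z\\
\psi_j&\chi_1\overline\chi_2&\overline{\chi_1\chi_2}&\overline\chi_1\chi_2&\chi_1&\chi_2
\end{array}\]
where the index $j=4$ is omitted if $i=2$. Let $I=\prod_vI_i\bigl(z+w+\ii t_v(\chi_1),\,z+\ii t_v(\chi_2)\bigr)$, where
\[I_1(z_1,z_2)=\frac{s^2}{z_1(s-z_1)z_2(s-z_2)},\qquad I_2(z_1,z_2)=\frac{s}{(z_1-z_2)z_2(s-z_1)}.\]

\begin{lemma}\label{lem:mellin}
Let $1<\sigma\le1+\eta$ and $\gamma=(\sigma-1)/3$. Then
\begin{equation}\label{eq:mellin}
Z^\flat(s)=\frac{\kappa^2}{\rho_K^2}\sum_{\chi_1,\chi_2\in\mathcal X_0}\int_{\Re w=\gamma}\int_{\Re z=1+\gamma}\mathcal E\,I\prod_jL(s_j,\psi_j)\,\frac{\mathrm dz\dd w}{(2\pi\ii)^2}.
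\end{equation}
The function $\mathcal E$ is holomorphic and uniformly bounded where all $\Re s_j\ge\frac34$. It equals $\Theta_i$ for trivial characters at $(s,z,w)=(1,1,0)$.

The same formula holds for $Z_\ff-Z_\ff^\flat$, with another such function $\mathcal E$, bounded uniformly in $\ff$. In it, $L(s_5,\psi_5)$ is absent, and $\chi_1,\chi_2$ are ramified characters of conductor dividing $\ff$ with $\chi_1\chi_2\in\mathcal X_0$.
\end{lemma}

\begin{proof}
Integration in logarithmic coordinates shows that the Mellin transform of $h^{-s}$ is $\kappa^2I$. For unramified characters, put $\theta_j=\psi_j(\fp)\N\fp^{-s_j}$, with $\theta_4=0$ if $i=2$. The four cases of \eqref{eq:types} give $Z^\flat$ the local factor
\[\frac1{(1-\theta_7)(1-\theta_8)}+\frac{\theta_4}{(1-\theta_4)(1-\theta_7)}+\frac{\theta_5}{(1-\N\fp^{-1})(1-\theta_5)}+\frac{\theta_6}{(1-\theta_6)(1-\theta_8)}.\]
Multiplied by $\prod_j(1-\theta_j)$, this is $1+O(\N\fp^{-3/2})$. If all $\theta_j$ that occur equal $\N\fp^{-1}$, the product is the local factor of $\Theta_i$.

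For fixed $\ff$ and $\fp\nmid\ff$, the third summand is dropped. If $v_\fp(\ff)=k>0$, the local support of $F_\ba$ is $\{(x,-xu):v_\fp(x)=-k,\ u\in1+\fp^k\}$. The local transform vanishes unless $\chi_1\chi_2$ is unramified and $\chi_2$ is trivial on $1+\fp^k$. In that case its modulus is $(1-\N\fp^{-1})^{-1}\N\fp^{-k\Re s_5}$, so $\mathcal E$ is bounded uniformly in $\ff$. The unramified pairs give exactly $Z_\ff^\flat$.

The moduli of our functions change by bounded factors under small translations, so their periodisations converge locally uniformly. Convergence of the outer sums and integrals is checked next.
\end{proof}

Write $a_v=\Im(z+w)+t_v(\chi_1)$ and $a'_v=\Im z+t_v(\chi_2)$. If the linear factors in the denominator of $I$ have real parts bounded away from $0$, then
\[I\ll|s|^C\prod_v\bigl(\jb{a_v}\jb{a'_v}\jb{a_v-a'_v}\bigr)^{-1}.\]
Let $\psi\in\mathcal X$ have conductor dividing $\ff$, let $\Re s'\ge1-9\eta$, and assume $|s'-1|\gg1$ if $\psi=1$. The convexity bound \cite{Rad} gives
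\[L(s',\psi)\ll\Bigl(\N\ff\prod_v\jb{\Im s'+t_v(\psi)}\Bigr)^{10\eta}.\]
Away from its poles, the integrand in \eqref{eq:mellin} is therefore
\begin{equation}\label{eq:majorant}
\ll\N\ff\,|s|^C\prod_v\jb{a_v}^{-3/4}\jb{a'_v}^{-3/4}\jb{a_v-a'_v}^{-1},
\end{equation}
with $\ff=\OK$ in the case of $Z^\flat$. Summing this over the characters and integrating over $z,w$ costs $O(\N\ff)$ times its integral over $\RR^{2r}$, which converges. The integral also converges when one of the vectors $(a_v)$, $(a'_v)$, $(a_v-a'_v)$ is fixed. This justifies all contour shifts below.

If $i=1$ or $q=0$, put $\Omega=0$. Otherwise, let
\[\Omega(s)=\frac{\kappa^2}{\rho_K}\sum_{\substack{\chi\in\mathcal X_0\\ t(\chi)\ne0}}\int_{(\gamma)}\frac{s^r\,\mathcal E\,L(1+w,\chi)L(s-w,\overline\chi)L(2s-1-w,\overline\chi)}{\prod_v(w+\ii t_v(\chi))(s-1-w-\ii t_v(\chi))}\,\frac{\mathrm dw}{2\pi\ii},\]
where $\mathcal E$ is evaluated at $z=1$, $\chi_1=\chi$, $\chi_2=1$.

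\begin{prop}\label{prop:toric}
For $|\sigma-1|\le\eta$, the function $(s-1)^r(Z_\ff-Z_\ff^\flat)$ is holomorphic and $O(\N\ff^2|s|^C)$. The function $Z^\flat-\Omega$ is tame, and as $s\to1$,
\[Z^\flat(s)-\Omega(s)\sim J_i\Lambda(s),\qquad\text{where }\Lambda(s)=\kappa^2\rho_K^{m_i}\Theta_i(s-1)^{-b_i}.\]
\end{prop}

\begin{proof}
In \eqref{eq:mellin}, move $z$ to $\Re z=1-8\eta$. We cross a pole at $z=1-w$ if $\chi_1=1$, and one at $z=1$ if $\chi_2=1$. Neither occurs for $Z_\ff-Z_\ff^\flat$.

\emph{The shifted double integral.} Move $w$ to $\Re w=4\eta$. On the new contours, for $|\sigma-1|\le\eta$, all $\Re s_j$ stay away from $1$ and all factors in the denominator of $I$ have real part at least $\eta$. By \eqref{eq:majorant}, the result is holomorphic and $O(\N\ff^2|s|^C)$. The only pole crossed is $w=s-1$, for $\chi_1=\chi_2$. Its contribution is $\zeta_K(2s-1)$ if $i=1$, or $(s-1)^{-r}$ if $i=2$, times a holomorphic function with the same bound. This proves the first assertion.

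\emph{The residue at $z=1-w$.} Move $w$ to $\Re w=4\eta$. The new integral is $(s-1)^{-r}$ times a holomorphic function of polynomial growth. The only pole crossed is $w=s-1$, for $\chi_2=1$. It contributes
\begin{align*}
\kappa^2\mathcal E\,\zeta_K(2-s)\zeta_K(3s-2)\zeta_K(2s-1)\Bigl(\frac{s^2}{2(2-s)(s-1)^2}\Bigr)^r&\sim-\frac{\Lambda(s)}{6\cdot2^r}&&(i=1),\\
\kappa^2\mathcal E\,\zeta_K(2-s)\zeta_K(3s-2)\Bigl(\frac{s}{(2-s)(s-1)^2}\Bigr)^r&\sim-\frac{\Lambda(s)}3&&(i=2).
\end{align*}

\emph{The residue at $z=1$.} If $i=2$, the terms with $t(\chi_1)\ne0$ make up $\Omega$, and we remove them. Move $w$ to $\Re w=-4\eta$. Again the new integral is $(s-1)^{-r}$ times a holomorphic function of polynomial growth.

If $i=1$, we cross poles only for $\chi_1=1$, at $w=1-s$ and $w=0$. The former contributes $\sim-\Lambda(s)/(6\cdot2^r)$ as above. The latter contributes
\[\kappa^2\mathcal E\,\zeta_K(s)^2\zeta_K(2s-1)\bigl(s/(s-1)\bigr)^{2r}\sim\Lambda(s)/2.\]
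If $i=2$, we cross only $w=0$, for the finitely many $\chi_1$ with $t(\chi_1)=0$. The residues are tame. Substituting $w=(s-1)u$ shows that they are $O(|s-1|^{1-2r})$ for $\chi_1\ne1$, while $\chi_1=1$ contributes
\[\sim\Lambda(s)\Res_{u=0}\frac1{u^{r+1}(1-u)^{r+1}(2-u)}=\Lambda(s)\sum_{k=0}^r\binom{r+k}k2^{k-r-1}.\]
Adding the contributions gives $J_i\Lambda(s)$.
\end{proof}

\begin{lemma}\label{lem:Omega}
Let $i=2$, $q\ge1$, $1<\sigma\le1+\eta$ and $T\ge1$. Then
\[\int_{\sigma-\ii T}^{\sigma+\ii T}\Bigl|\Omega(s)\frac{\mathrm ds}s\Bigr|\ll T^\eps(\sigma-1)^{2-2q-\eps}.\]
\end{lemma}

\begin{proof}
Put $a=\Im w$, $a'=a-\Im s$, $t_v=t_v(\chi)$ and $k(x)=1+(\gamma+|x|)^{-1}$. The characters are nontrivial and the $L$-functions are evaluated to the right of $1$, where the convexity bound holds with exponent $\eps$. Thus the integrand of $\Omega(s)/s$ is
\[\ll\prod_vk(a+t_v)\prod_vk(a'+t_v)\cdot\frac1{\jb{a-a'}}\prod_v\frac{\jb{a-a'}^{1+\eps}\jb{a+t_v}^\eps}{\jb{a+t_v}\jb{a'+t_v}}.\]
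Since $t(\chi)$ is a nonzero point of a lattice in a hyperplane transverse to $(1,\dots,1)$, we have $\max_v|a+t_v|\gg1$. Hence $\prod_vk(a+t_v)\ll\sum_vk(a+t_v)^q$, whose integral over any unit interval is $O(\gamma^{1-q-\eps})$. The same applies to $a'$.

The remaining factor is constant up to bounded factors on unit squares in $(a,a')$. Its sum over $\chi$ and integral over $|a-a'|\le T+2$ is
\[\ll\int_{|y|\le T+2}\Bigl(\int_\RR\frac{\jb y^{1+\eps}\jb x^\eps}{\jb x\jb{x-y}}\dd x\Bigr)^r\frac{\mathrm dy}{\jb y}\ll T^{3r\eps}.\qedhere\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:diag} and Proposition \ref{prop:toric}, $(s-1)^rR_T(s)$ is holomorphic and $O(T^3|s|^C)$ for $|\sigma-1|\le\eta$. Let $\eta'=\eta/(16\ell)$. By Lemma \ref{lem:remainder}, it is $O(T^{-1/\ell}|s|^C)$ on $\sigma=1+\eta'$. The Phragm\'en--Lindel\"of principle between $\sigma=1-\eta$ and $\sigma=1+\eta'$ gives
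\[(s-1)^rR_T(s)\ll T^{-1/(2\ell)}|s|^C\qquad(|\sigma-1|\le\eta').\]
So $\sum_{j\ge0}R_{2^j}=Z-Z^\flat-Z^\sharp$ is tame, with a pole of order at most $r<b_i$. It follows that $Z-\Omega$ is tame and asymptotic to $J_i\Lambda(s)$. Define $P_i$ by
\[BP_i(\log B)=\Res_{s=1}\,(Z(s)-\Omega(s))B^s/s.\]
It has the stated degree and leading coefficient, and it is real by conjugation symmetry.

Let $\varphi\ge0$ be smooth, supported in $[-1,1]$ and of integral $1$. Its transform $\Phi(z)=\int\varphi(u)e^{uz}\dd u$ decays rapidly in vertical strips. For $T\ge1$, Mellin inversion gives
\[N^*(B):=\int N_i(Be^{u/T})\varphi(u)\dd u=\int_{(1+1/\log B)}Z(s)\Phi(s/T)B^s\frac{\mathrm ds}{2\pi\ii s}.\]
Shifting to $\sigma=1-\eta'$, we see that $Z-\Omega$ contributes
\[BP_i(\log B)+O\bigl(B(\log B)^{b_i-1}/T+B^{1-\eta'}T^C\bigr).\]
If $\Omega\ne0$, it contributes $O(BT^\eps(\log B)^{2q-2+\eps})$ by Lemma \ref{lem:Omega}. Finally,
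\[N^*(Be^{-1/T})\le N_i(B)\le N^*(Be^{1/T}).\]
We take $T=B^{\eta'/(C+1)}$ if $\Omega=0$, and $T=(\log B)^{b_i}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
As $q\ge1$, there are units $u$ with $B=H(u)$ arbitrarily large. By Lemma \ref{lem:lattice}, there are $(\kappa+o(1))B$ nonzero $z\in\OK$ with $|z|_v\le\max(1,|u|_v)$ for all $v$. By Proposition \ref{prop:param}, each point $(x,y)=(u,z/u)$ lies in $\mathcal U_2(\OK)$ and has height exactly $B$. Thus $N_2$ jumps by at least $(\kappa+o(1))B$ at $B$.
\end{proof}

\section{The leading constant}\label{sec:constant}

Let $i\in\{1,2\}$. Each maximal face $A_v$ consists of two neighbouring components $E_j,E_k$ of $D_i$. The corresponding cones spanned by $-\be_j,-\be_k$ are unimodular, and they tile
\[\mathcal C_1=\{(u,u'):u\ge0,\ u'\ge0\},\qquad\text{respectively}\qquad\mathcal C_2=\{(u,u'):u'\ge0,\ u+u'\ge0\}.\]

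\begin{lemma}
We have $\tau_{i,\fp}=1+m_i/\N\fp$. Moreover, $\tau_{i,A_v}=4$ for real $v$ and $\tau_{i,A_v}=4\pi^2$ for complex $v$.
\end{lemma}

\begin{proof}
At every place, the Tamagawa measure is $\mathrm dx\dd y$ divided by the local height; the proof in \cite[Lemma 4.2]{Ort} does not depend on the field. The first line of \eqref{eq:types} has mass $1$. Each of the other $m_i$ relevant lines has mass $\sum_{k\ge1}\phi(\fp^k)\N\fp^{-2k}=1/\N\fp$.

At an archimedean place, the local height is $|xy|_v$ whenever $(\log|x|_v,\log|y|_v)\in\mathcal C_i$. So in monomial coordinates $a,b$ near $E_j\cap E_k$, the measure is $\mathrm da\dd b/|ab|_v$. Its residue has mass $1$, which the normalisation of \cite[\S4.1]{CLT10} multiplies by $2^2$ or $(2\pi)^2$.
\end{proof}

Following \cite[\S2.2]{Wil}, let $\Pic(\widetilde U_i;\mathbf A)$ be the quotient of $\operatorname{Div}\widetilde U_i\oplus\bigoplus_v\ZZ^{A_v}$ by the principal divisors. Then $(b_i-1)!\,\alpha_{i,\mathbf A}$ is the integral of $e^{-t(\omega_{\widetilde S}(D_i)^\vee)}$ over the linear forms $t$ that are nonnegative on effective classes, with the measure normalised by the dual lattice.

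\begin{prop}
We have $(b_i-1)!\sum_{\mathbf A}\alpha_{i,\mathbf A}=J_i$. Hence \eqref{eq:expected} holds for $i=1,2$ over every number field.
\end{prop}

\begin{proof}
As $V$ is a torus, $\Pic(\widetilde U_i;\mathbf A)$ is generated by the $E_j\not\subset D_i$ and by copies $E_{j,v}$ of the $E_j\in A_v$, modulo the divisors of $x$ and $y$. These two relations eliminate $E_7$ and $E_8$. The same generators span the effective cone, since $E_1,\dots,E_8$ span that of $\widetilde S$.

Let $t_j$ and $t_{j,v}$ be the values of $t$ on the generators, with $t_4=0$ if $i=2$. Put $(u_v,u'_v)=-\sum_{E_j\in A_v}t_{j,v}\be_j$, $u=\sum u_v$ and $u'=\sum u'_v$. The relations become
\[t_7=u-t_4+t_5+t_6,\qquad t_8=u'+t_4+t_5-t_6 .\]
The log-anticanonical classes are $E_4+E_6+E_7+E_8$ and $E_6+E_7+E_8$ \cite[\S4]{Ort}. By the tiling, $(b_i-1)!\sum\alpha_{i,\mathbf A}$ is therefore the integral of $e^{-(t_4+2t_5+t_6+u+u')}$ over $t_4,\dots,t_8\ge0$ and $(u_v,u'_v)\in\mathcal C_i$.

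For $i=1$, the integral without the conditions $t_7,t_8\ge0$ is $\frac12$. The regions $t_7<0$ and $t_8<0$ are disjoint, and each contributes $\frac13\cdot\frac12\cdot2^{-r}$. This gives $J_1$.

For $i=2$, put $y=u+u'$. The conditions read $\max(0,t_6-t_5)\le u'\le y+t_5+t_6$, so we obtain
\[\int_{\RR_{\ge0}^3}e^{-(2t_5+t_6+y)}\frac{y^q}{q!}\cdot\frac{(y+t_5+t_6)^r-\max(0,t_6-t_5)^r}{r!}\dd t_5\dd t_6\dd y .\]
The first term is the coefficient of $z^r$ in $(2-z)^{-1}(1-z)^{-r-1}$, and the second is $\frac13$. This gives $J_2$. Since $4^{r_1}(4\pi^2)^{r_2}/|\Delta_K|=\kappa^2$, the product $c_{i,\mathrm{fin}}c_{i,\infty}$ is the leading coefficient of $P_i$.
\end{proof}

\begin{remark}
For $K=\QQ$, the leading coefficients are $\Theta_1/18$ and $11\Theta_2/18$. The factors printed in \cite[Theorem 5.1]{Ort} are $1/144$ and $11/72$. The substitutions prescribed in the proof of that theorem, applied to \cite[Propositions 3.4 and 3.7]{Ort}, give our values.
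\end{remark}

\section{Counting with respect to the third boundary}\label{sec:third}

Throughout this section, $B$ is large.

\subsection{The lower bound}
Take ideals $\fn_1,\fn_2$ in the same class, coprime to each other and to $2$, with norms in $(X,2X]$, where $X\le B^{1/5}$. Fix a generator $y$ of $\fn_1\fn_2^{-1}$ with $|y|_v\asymp1$ for all $v$. Choose factorisations $\fn_1=\fa_6\fa_8$ and $\fn_2=\fa_1\fa_2\fa_4\fa_5$ into pairwise coprime ideals, and put $\fc=\fa_2\fa_5\fa_6\fa_4^{-1}$. Consider the nonzero $\xi\in\fc$ for which $\fa_3=\xi\fc^{-1}$ is coprime to $\fn_1\fn_2$ and
\[v_\fp(1+\xi y)\ge v_\fp(\fa_5)\ \text{ for }\fp\mid\fa_5,\qquad v_\fp(1+\xi y)=0\ \text{ for }\fp\mid\fa_2 .\]
These conditions define a union of cosets of $\fc\fn_1\fn_2$, of density at least $\N\fa_5^{-1}\prod_{\fp\mid\fn_1\fn_2}(1-2/\N\fp)$ in $\fc$. The point $(1/\xi,y)$ is integral, and the construction in Proposition \ref{prop:param3} recovers the ideals $\fa_j$ from it. So different choices give different points.

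For a small constant $c>0$, the height is at most $B$ if all $|\xi|_v\ge1$ and
\[\prod_v|\xi|_v\le W:=cB\,\N(\fc\fa_5)/\N\fn_2^2.\]
This region contains $\gg(\log B)^q$ disjoint sets $\{2^{k_v-1}<|\xi|_v\le2^{k_v}\}$ of volume $\asymp W$. Each is a signed combination of $2^r$ boxes, and $W/\N(\fc\fn_1\fn_2)\gg B^{1/5}$. Applying Lemma \ref{lem:lattice} and summing over the factorisations, we find
\[\gg\frac{B(\log B)^q}{X^2}f_2(\fn_1)f_4(\fn_2)\quad\text{points},\qquad\text{where }f_k(\fn)=\prod_{\fp\mid\fn}k\Bigl(1-\frac2{\N\fp}\Bigr).\]

Twisted by a class group character $\chi(\fn_1)\overline\chi(\fn_2)$, the Dirichlet series of $f_2(\fn_1)f_4(\fn_2)$ over ideals coprime to each other and to $2$ is $L(s_1,\chi)^2L(s_2,\overline\chi)^4$ times an Euler product. This product converges absolutely for $\Re s_1,\Re s_2>\frac12$ and is positive at $(1,1)$ for $\chi=1$. By the convolution method, the sum of $f_2(\fn_1)f_4(\fn_2)$ over our pairs is $\asymp X^2(\log X)^4$ for large $X$. Summing over dyadic $X$ gives $N_3(B)\gg B(\log B)^{q+5}$.

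\subsection{Estimates for multiplicative functions}
For $|t|\le1$, let $G$ be the multiplicative function with
\[G(\fp)=\max(1,|1+\N\fp^{\ii t}|),\qquad G(\fp^k)=k+1\quad(k\ge2).\]
Then $|\sum_{\fe\mid\fa}\N\fe^{\ii t}|\le G(\fa)\le\tau(\fa)$. The function $f=\mu*G$ satisfies $0\le f(\fp)\le1$ and $0\le f(\fp^k)\le2$. Put
\[\mathcal L(t)=\exp\sum_{\N\fp\le B}\frac{f(\fp)}{\N\fp}.\]
All estimates below are uniform in $t$.

\begin{lemma}\label{lem:L}
We have $\int_{-1}^1\mathcal L(t)^2\dd t\ll\log B$.
\end{lemma}

\begin{proof}
We always have $\mathcal L(t)\ll\log B$, so assume $|t|\ge1/\log B$. The primes of norm at most $e^{1/|t|}$ contribute a factor $O(1/|t|)$. The periodic Lipschitz function $\max(0,|1+e^{\ii x}|-1)$ has mean $\beta=2\sqrt3/\pi-2/3<0.44$. By the prime ideal theorem and partial summation, the other primes contribute a factor $O((|t|\log B)^\beta)$. Since $2\beta<1$, the lemma follows.
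\end{proof}

The next lemma is a variant of the bounds in \cite{Erd,Shi}.

\begin{lemma}\label{lem:shiu}
Fix $0<c\le\frac12$ and $C\ge1$. Let $\gamma$ be multiplicative with $0\le\gamma(\fp^k)\le C\N\fp^{-k}$. Let $(\fm_b)_b$ be a finite family of ideals of norm at most $B^C$, and suppose that $\#\{b:\fe\mid\fm_b\}\le W\gamma(\fe)$ whenever $\N\fe\le B^{2c}$. Then
\[\sum_bG(\fm_b)\ll_{c,C}W\exp\sum_{\N\fp\le B}f(\fp)\gamma(\fp).\]
\end{lemma}

\begin{proof}
Let $z=B^c$. List the prime factors of $\fm=\fm_b$, with multiplicity, by increasing norm. Let $\fm'$ be the longest initial product of norm at most $z$. Each further prime factor multiplies $G$ by at most $3$. If $\fm'=\fm$, or if the next prime has norm above $z$, then $G(\fm)\ll\sum_{\fe\mid\fm,\,\N\fe\le z}f(\fe)$. These $b$ contribute acceptably.

Otherwise the next prime $\fp$ satisfies $z^{1/(k+1)}<\N\fp\le z^{1/k}$ for some $k\ge1$. Then $\fm''=\fm'\fp$ has norm in $(z,z^2]$, and $G(\fm)\le e^{(M-1)k}G(\fm'')$ for a constant $M=M(c,C)$. Put $\beta=Mk/\log z$.

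If $\beta>\frac14$, the prime factors of $\fm''$ have bounded norm. There are $(\log B)^{O(1)}$ such ideals, each with $\gamma(\fm'')\ll1/z$. As $G(\fm)\ll B^\eps$, these $b$ contribute $O(W)$.

If $\beta\le\frac14$, put $f_\beta=\mu*(G\,\N^\beta)\ge0$. Then
\[G(\fm)\le e^{-k}G(\fm'')(\N\fm'')^\beta\le e^{-k}\sum_\fe f_\beta(\fe),\]
where $\fe$ runs over the divisors of $\fm$ of norm at most $z^2$ whose prime factors have norm at most $z^{1/k}$. Summing over $b$ gives
\[\ll e^{-k}W\exp\sum_{\N\fp\le z^{1/k}}(G(\fp)\N\fp^\beta-1)\gamma(\fp).\]
Here $\N\fp^\beta-1\ll\beta\log\N\fp$, so replacing $\N\fp^\beta$ by $1$ changes the exponent by $O(1)$. It remains to sum over $k$.
\end{proof}

Let $\alpha\in K^\times$. If $\fp\nmid2$ and $v_\fp(\alpha)$ is even, let $\chi_\fp(\alpha)$ be $1$ or $-1$ according as $\alpha$ is or is not a square in $K_\fp$. Otherwise let $\chi_\fp(\alpha)=0$. For a fractional ideal $\fg$, put
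\[\Psi(\fg)=\sum_\alpha\exp\sum_{\N\fp\le B}\frac{f(\fp)\chi_\fp(\alpha)}{\N\fp},\]
where $\alpha$ runs over the $O(1)$ classes in $K^\times/K^{\times2}$ for which $\alpha\fg$ is the square of a fractional ideal.

\begin{lemma}\label{lem:char}
For $2\le X\le B^4$, we have $\sum_{\N\fa\le X}\Psi(\fg\fa)\ll X\log B/\log X$, uniformly in $\fg$.
\end{lemma}

\begin{proof}
Write $\fa=b\fr^{-1}$ with $b\in\fr$ in a cube of volume $\asymp X$. The classes belonging to $\fg\fa$ are the $\alpha b$, where $\alpha$ belongs to $\fg\fr$. Fix $\fr$ and $\alpha$. Put $k_\fp(b)=1$ if $b\in\fp\fr$, and $k_\fp(b)=\chi_\fp(\alpha b)$ otherwise. This majorises $\chi_\fp(\alpha b)$, and it is a function on $\fr/\fp\fr$ with mean $1/\N\fp$.

For the $j\ge0$ with $z_j=2^{2^j}\le X^{1/(5n)}$, let
\[S_j(b)=\sum_{z_j<\N\fp\le z_j^2}f(\fp)k_\fp(b)/\N\fp .\]
The primes not covered by these sums contribute a factor $O(\log B/\log X)$. Expanding the square and applying Lemma \ref{lem:lattice} shows that $S_j^2$ has mean $O(1/z_j)$ on the cube. If $j$ is the largest index with $|S_j|>2^{-j}$, then $\exp\sum_lS_l\ll2^j\le8^jS_j^2$. In all cases, therefore, $\exp\sum_lS_l\ll1+\sum_j8^jS_j^2$, and this has bounded mean.
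\end{proof}

\subsection{The upper bound}
Let $(x,y)$ be counted by $N_3(B)$, and put $u=y/x$. If $u=-1$, then $1/y\in\OK$ and $H(y)\le B$. By Lemma \ref{lem:lattice} there are $O(B(\log B)^r)$ such points, so assume $u\ne-1$. With the ideals of Proposition \ref{prop:param3}, put
\[\fh=\fa_1\fa_4^2,\qquad\fn=\fa_3\fa_8,\qquad\fm=(1+u)\fh=\fa_5\fa_9,\]
where the last equation defines $\fa_9$. Since $1+1/u=y(x+y)/y^2$ has height at most $B^2$, we have
\begin{equation}\label{eq:data}
(u)=\fn\fa_6^2\fh^{-1},\qquad\fn\fa_6+\fh=\OK,\qquad u\ne-1,\qquad H(u),H(1+u)\le B^3 .
\end{equation}
These conditions imply that $\fn\fa_6,\fh,\fm$ are pairwise coprime and have norm at most $B^3$. Given $\fa_1,\fa_4,\fa_6,\fn$, they leave $O((\log B)^q)$ choices for $u$.

\emph{Summation over $y$.} Fix $u$ and all ideals except $\fa_2$. Then $w=1/y$ is a nonzero element of $\fc=\fa_1\fa_4\fa_5(\fa_6\fa_8)^{-1}$. Put
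\[\lambda_v=|1+1/u|_v,\qquad\lambda=\prod_v\lambda_v=\frac{\N\fm}{\N(\fn\fa_6^2)},\qquad T=\frac B{\N(\fa_8\fa_9)},\qquad\theta=\frac1{50n}.\]
By Proposition \ref{prop:param3}, the height condition becomes
\[\prod_v\frac{\max(|w|_v^2,|w|_v,\lambda_v)}{\lambda_v}\le T.\]
Each factor is at least $\max(1,|w|_v^{1/(1-\theta)}/\lambda_v)$. Hence $T\ge1$, and $w$ lies in one of $O((1+\log T)^r)$ boxes of volume $O((T\lambda)^{1-\theta})$. By Lemma \ref{lem:lattice}, the number of $w$ is
\begin{equation}\label{eq:wcount}
\ll\frac{(1+\log T)^r(T\lambda)^{1-\theta}}{\N\fc}=B\,\frac{(1+\log T)^r(T\lambda)^{-\theta}}{\N(\fa_1\fa_4\fa_6\fn)}.
\end{equation}
As $T\lambda\ge B/\N(\fn\fa_6)^2$, the divisor bound shows that the terms with $\N(\fn\fa_6)\le B^{1/4}$ contribute $O(B^{1-\theta/2+\eps})$. We discard them.

\emph{Summation over the factorisations of $\fn$ and $\fm$.} We have
\[\lambda^{-\theta}\ll\omega(u):=\prod_v\max(1,|1+u|_v^{-1})^\theta\le B^{3\theta}.\]
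For every $T>0$,
\[\one[T\ge1](1+\log T)^rT^{-\theta}\ll\frac1{1+(\log T)^2}\ll\int_{-1}^1(1-|t|)(1+e^{\pi\ii t})T^{\ii t}\dd t,\]
because the integral is the sum of the values of the Fej\'er kernel $(\sin(x/2)/(x/2))^2$ at $\log T$ and $\log T+\pi$. We insert this in \eqref{eq:wcount} and sum over all $\fa_8\mid\fn$ and $\fa_9\mid\fm$. The remaining points thus number
\[\ll B\int_{-1}^1\mathcal M(t)\dd t,\qquad\mathcal M(t)=\sum\frac{G(\fn)G(\fm)\omega(u)}{\N(\fa_1\fa_4\fa_6\fn)},\]
where the sum is over $\fa_1,\fa_4,\fa_6,\fn,u$ with \eqref{eq:data} and $\N(\fn\fa_6)>B^{1/4}$. By Lemma \ref{lem:L}, the following bound completes the proof of Theorem \ref{thm:third}.

\begin{prop}
We have $\mathcal M(t)\ll\mathcal L(t)^2(\log B)^{q+4}$.
\end{prop}

\begin{proof}
Either $\fn$ (case $j=1$) or $\fa_6$ (case $j=2$) has norm in a dyadic range $[X,2X)$ with $X\gg B^{1/8}$. Write this ideal as $b\fr^{-1}$, where all conjugates of $b$ have modulus $\asymp X^{1/n}$. Then $u=\alpha b^j$. The ideal $(\alpha)$ is determined by $\fr$ and the other three ideals, and $H(\alpha)\le B^{O(1)}$, so there are $O((\log B)^q)$ choices for $\alpha$. We fix all these data and sum over the $b$ that occur.

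Cover the range of $b$ by $O(X^{1/2})$ cubes of volume $X^{1/2}$ from a grid. If $|1+\alpha b^j|_v\le\varrho\le\frac14$, then the $v$-component of $b$ lies within $O(\varrho^{1/2}X^{1/n})$ of one of the $j$ roots of this polynomial. This can happen in only $O(X^{1/2}(\varrho^{1/2}+X^{-1/(2n)}))$ cubes. On a cube where it happens at no place, $\omega(u)\le\varrho^{-r\theta}$. Taking dyadic $\varrho\ge X^{-1/n}$, we see that the maxima of $\omega(u)$ on the cubes sum to
\[\ll X^{1/2}\Bigl(1+\sum_\varrho\varrho^{1/2-r\theta}+X^{-1/(2n)}B^{3\theta}\Bigr)\ll X^{1/2}.\]

On each cube we apply Lemma \ref{lem:shiu} with $c=1/32$ and $W\asymp X^{1/2}$. Its hypothesis follows from Lemma \ref{lem:lattice} once we count residue classes.

If $j=1$, take $\fm_b=\fn\fm$. By coprimality, $\fp^k\mid\fm_b$ confines $b$ to at most two classes modulo $\fp^k\fr$. With $\gamma(\fp^k)=2\N\fp^{-k}$, we obtain
\[\sum_bG(\fn)G(\fm)\omega(u)\ll X\mathcal L(t)^2.\]
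Summing over $\alpha,X,\fa_1,\fa_4,\fa_6$ gives the required bound.

If $j=2$, take $\fm_b=\fm$. Now $\fp^k\mid\fm_b$ forces $\fp\nmid\fn\fh$. By Hensel's lemma, it confines $b$ to at most $1+\chi_\fp(-\alpha)$ classes modulo $\fp^k\fr$ if $\fp\nmid2$, and to $O(1)$ classes if $\fp\mid2$. Since $\alpha\fa_1\fn$ is a square, we obtain
\[\sum_bG(\fm)\omega(u)\ll X\mathcal L(t)\Psi(\fa_1\fn).\]
Sum over $\alpha,X,\fa_4$ and write $G(\fn)=\sum_{\fe\fn'=\fn}f(\fe)$. This case then contributes
\[\ll\mathcal L(t)(\log B)^{q+2}\sum_{\fe}\frac{f(\fe)}{\N\fe}\sum_{\fa_1,\fn'}\frac{\Psi(\fe\fa_1\fn')}{\N(\fa_1\fn')},\]
where all norms are at most $B^3$. Split $\fa_1$ and $\fn'$ into dyadic ranges, and apply Lemma \ref{lem:char} to the one with the larger range. The inner sum is
\[\ll\sum_{1\le k,l\ll\log B}\frac{\log B}{\max(k,l)}\ll(\log B)^2,\]
and the sum over $\fe$ is $O(\mathcal L(t))$.
\end{proof}

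\begin{remark}\label{rem:open}
Over $\QQ$, the points with $\fa_1=\fa_2=\fa_4=\ZZ$ lead to the equation $de-ab^2c=1$ with $d\asymp bc$ and $e\asymp ab$. We have not been able to count its solutions asymptotically when $a\asymp c$ and $b<ac<b^2$. Formula \eqref{eq:expected} remains open for $i=3$.
\end{remark}

\end{document}
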